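\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{All multiphase solutions of the noncommutative semi-discrete Toda equation and their quasideterminant form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All solutions of the noncommutative semi-discrete Toda equation that are series about the vacuum in finitely many plane waves are determined, with arbitrary resonances allowed. Unless some product of the waves is characteristic, each of them is shown to be a finite quasigrammian and a finite quasicasoratian. This exception cannot be removed.
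\end{abstract}

\section{Introduction}
Noncommutative analogues of the KP, Hirota--Miwa and Toda equations have been studied for several decades and continue to attract attention \cite{EGR,JN,GNO,BRRS,BM,LSYZ,Ro}. Their unknowns may be matrices, operators or more abstract objects. In this paper they take values in an arbitrary associative complex algebra $\cA$ with unit.

Exact solutions of such equations are usually written as quasideterminants, whose theory is surveyed in \cite{GGRL}. Only the definition
\[
\begin{vmatrix}A&B\\ C&\fbox{$d$}\end{vmatrix}=d-CA^{-1}B
\]
will be needed, where $A$ is an invertible matrix, $B$ a column and $C$ a row.

The semi-discrete Toda equation \cite{IH} is
\begin{equation}\label{ST}
\frac{d}{dt}\log\frac{v_n^{k+1}}{v_n^k}=v_{n+1}^{k+1}+v_{n-1}^k-v_n^k-v_n^{k+1}.
\end{equation}
It is solved by $v_n^k=\tau_{n+1}^{k+1}\tau_{n-1}^k/(\tau_n^{k+1}\tau_n^k)$ whenever, in Hirota's notation,
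\begin{equation}\label{BST}
D_t\tau_n^{k+1}\cdot\tau_n^k-\tau_{n+1}^{k+1}\tau_{n-1}^k+\tau_n^{k+1}\tau_n^k=0.
\end{equation}
Li and Nimmo \cite{LN} introduced the noncommutative version
\begin{equation}\label{NC}
\bigl(X_{n+1}^{k+1}(X_{n+1}^k)^{-1}\bigr)_t+X_{n+1}^{k+1}(X_{n+2}^{k+1})^{-1}-X_n^k(X_{n+1}^k)^{-1}=0,
\end{equation}
which follows from \eqref{BST} when $X_n^k=\tau_{n-1}^k/\tau_n^k$. They constructed quasicasoratian solutions by Darboux transformations and quasigrammian solutions by binary Darboux transformations.

That construction, like later ones for related equations \cite{BM,LSYZ}, produces solutions from chosen data and leaves open which solutions are reached. Converse results exist in other settings. The general solution of the continuous non-Abelian Toda field equations on a finite chain is given in \cite{EGR}, and several types of commutative KP soliton are characterized in \cite{ACMPT} by auxiliary differential conditions. We know of no converse result for \eqref{NC}.

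Here we consider all \emph{multiphase solutions}. These are formal series $X=1+\cdots$ in finitely many plane waves $a^{n-k}b^ke^{ct}$, called the phases, with coefficients polynomial in $n,k,t$. The phases need not be independent or satisfy the dispersion relation, and the series need not be rational or convergent. Our first result is a closed formula for all such solutions. Our main result is that \emph{every multiphase solution is a finite quasideterminant of both the types found in} \cite{LN}, provided that no product of phases is a function of $n-k$ alone, of $k$ alone or of $t$ alone. This condition is sharp. Under it, a matrix solution that is merely holomorphic in decaying phases has to be a rational function of them. The obstacle is that each product of phases satisfying the dispersion relation brings new free amplitudes into the series. We show that there are only finitely many such products by means of Laurent's theorem on polynomial-exponential Diophantine equations \cite{La}.

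Section~2 gives the general multiphase solution. In Section~3 we prove the finiteness of the resonances, sum the series to a quasigrammian and draw some consequences. The quasicasoratian form is derived in Section~4, and Section~5 contains concluding remarks.

\section{Multiphase solutions obtained from the linearized equation}
Let $S$ and $T$ be the shifts $(n,k)\mapsto(n+1,k)$ and $(n,k)\mapsto(n+1,k+1)$. Then \eqref{NC} reads
\begin{equation}\label{E}
E(X):=w_t+Tu-u=0,\qquad u=X(SX)^{-1},\quad w=(TX)(SX)^{-1}.
\end{equation}
We identify the plane wave $\gamma=a^{n-k}b^ke^{ct}$ with the point $(a,b,c)$ of the group $G=\C^*\times\C^*\times\C$. Thus $S\gamma=a\gamma$, $T\gamma=b\gamma$ and $\gamma_t=c\gamma$.

Fix phases $x_1,\dots,x_N\in G$. A \emph{monomial} is a wave $x^\alpha=x_1^{\alpha_1}\cdots x_N^{\alpha_N}$ with $\alpha\in\N^N\setminus\{0\}$, where $\N=\{0,1,\dots\}$. Let $\Gamma$ be the set of monomials. We assume throughout that $1\notin\Gamma$, so that series in the phases make sense. Indeed, by Dickson's lemma an infinite subset of $\N^N$ contains two distinct elements whose difference lies in $\N^N$, so a given wave equals $x^\alpha$ for only finitely many $\alpha$. Let $\deg\gamma$ be the largest $|\alpha|=\sum\alpha_i$ with $x^\alpha=\gamma$, and let $\deg1=0$. There are finitely many waves of each degree, and $\deg\gamma\gamma'\ge\deg\gamma+\deg\gamma'$. The formal sums
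\[
\sum_{\gamma\in\Gamma\cup\{1\}}P_\gamma\,\gamma,\qquad P_\gamma\in\cA[n,k,t],
\]
therefore form a ring $\cR$, on which $S$, $T$ and $\partial_t$ act. Let $\cR_d$ be the ideal of sums containing only waves of degree at least $d$. A multiphase solution is an element $X\in1+\cR_1$ with $E(X)=0$.

If $X,X'\in1+\cR_1$ and $X-X'\in\cR_d$, then
\begin{equation}\label{lin}
E(X)-E(X')\equiv\cL(X-X')\pmod{\cR_{d+1}},\qquad \cL=(T-S)\partial_t-(S-1)(T-1).
\end{equation}
The dispersion relation of $\cL$ defines the surface
\[
\Sigma=\{(a,b,c)\in G: D=0\},\qquad D=c(b-a)-(a-1)(b-1).
\]
This surface is irreducible, and the only point of it at which $dD=0$ is the constant wave $(1,1,0)$. We shall use the following rational functions on $\Sigma$:
\begin{equation}\label{pq}
q=\frac{c}{a-1}=\frac{b-1}{b-a},\qquad p=aq.
\end{equation}

We first solve $\cL F=0$ in $\cR_1$. Write $\eta(\xi)$ for the plane wave regarded as a function of the point $\xi\in G$. Consider linear functionals $\ell$ on holomorphic germs at $\gamma\in\Gamma$ that involve only finitely many Taylor coefficients. Using $\log a,\log b,c$ as coordinates, one sees that $\ell\mapsto\ell(\eta)$ maps them bijectively onto $\C[n,k,t]\gamma$. Since $\cL\ell(\eta)=\ell(D\eta)$, the kernel of $\cL$ corresponds to the functionals vanishing on all multiples of $D$. If $\gamma\notin\Sigma$, only $\ell=0$ does so. If $\gamma\in\Sigma$, then $D$ is a local coordinate at $\gamma$, and these functionals are the combinations of Taylor coefficients of the restriction to $\Sigma$.

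Choose local coordinates $(y,z)$ on $\Sigma$ centred at each $\gamma\in\Gamma\cap\Sigma$. For $\nu=(\gamma,i,j)$ with $i,j\in\N$, let $\eta_\nu$ be the coefficient of $y^iz^j$ in $\eta$. We have shown that the solutions of $\cL F=0$ in $\cR_1$ are given, each exactly once, by
\begin{equation}\label{F}
F=\sum_\nu A_\nu\eta_\nu,\qquad A_\nu\in\cA,
\end{equation}
with finitely many nonzero amplitudes $A_\nu$ for each $\gamma\in\Gamma\cap\Sigma$.

The nonlinear terms will involve rational functions $f(\xi_1,\dots,\xi_r)$ on $\Sigma^r$, which may be singular at the points where they are needed. We deal with this as follows. Given $\nu_s=(\gamma_s,i_s,j_s)$ for $1\le s\le r$, write $f$ as a quotient of power series in the local coordinates at $(\gamma_1,\dots,\gamma_r)$. This makes $f$ an element of the field of iterated Laurent series $\C((y_1))((z_1))\cdots((y_r))((z_r))$. Define
\[
\langle f\rangle_{\nu_1\dots\nu_r}=\text{the coefficient of }\prod_{s=1}^ry_s^{i_s}z_s^{j_s}\text{ in }f\,\eta(\xi_1)\cdots\eta(\xi_r).
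\]
Each $\eta(\xi_s)$ is $\gamma_s$ times a power series over $\C[n,k,t]$, so this coefficient belongs to $\C[n,k,t]\gamma_1\cdots\gamma_r$. Below, $a_s,b_s,c_s,p_s,q_s$ denote the functions $a,b,c,p,q$ of $\xi_s$.

\begin{theorem}\label{T1}
For $F$ as in \eqref{F}, put
\begin{equation}\label{XF}
X[F]=1+\sum_{r\ge1}\ \sum_{\nu_1,\dots,\nu_r}A_{\nu_1}\cdots A_{\nu_r}\langle K_r\rangle_{\nu_1\dots\nu_r},\qquad
K_r=\prod_{s=1}^{r-1}\frac{p_{s+1}}{p_{s+1}-q_s}.
\end{equation}
Then $F\mapsto X[F]$ is a bijection from the solutions of $\cL F=0$ in $\cR_1$ onto the multiphase solutions of \eqref{NC}.
\end{theorem}

Series with kernels of this kind go back to Rosales \cite{Ros} and to the trace method \cite{OW}, and noncommutative versions appear in \cite{P,Sa,DMH}. The Laurent expansion allows us to keep the terms with vanishing denominators, without which the map would not be onto.

To prove the theorem, note first that only finitely many terms of \eqref{XF} contribute to any one wave. The same recipe therefore assigns an element of $\cR$ to any sequence of rational kernels $(f_r)_{r\ge0}$, with $f_0$ as constant term. For $X=X[F]$ we have $K_0=K_1=1$. The operators $S$, $T$ and $\partial_t$ multiply the $r$th kernel by $a_1\cdots a_r$, $b_1\cdots b_r$ and $c_1+\dots+c_r$ respectively. Taking coefficients is multiplicative on series in disjoint sets of variables. Hence the product of the elements with kernels $f_r$ and $g_r$ has kernels
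\[
\sum_{s=0}^rf_s(\xi_1,\dots,\xi_s)\,g_{r-s}(\xi_{s+1},\dots,\xi_r),
\]
as in \'Ecalle's mould calculus.

Let $Z\in\cR_1$ have kernels $K_r/q_r$ for $r\ge1$. We claim that
\begin{equation}\label{Z}
Z_t\,SX=SX-X,\qquad (TZ-Z)\,SX=TX-SX.
\end{equation}
Fix $r\ge1$, and put $h_s=a_{s+1}\cdots a_r/q_s$ for $1\le s\le r$ and $h_{r+1}=0$. For $s<r$ we have $h_s(1-q_s/p_{s+1})=h_s-h_{s+1}$, and therefore
\[
h_s\,K_s(\xi_1,\dots,\xi_s)K_{r-s}(\xi_{s+1},\dots,\xi_r)=(h_s-h_{s+1})K_r,\qquad 1\le s\le r.
\]
The $r$th kernel of either left-hand side in \eqref{Z} is thus
\[
K_r\sum_{s=1}^rC_s(h_s-h_{s+1})=K_r\sum_{s=1}^r(C_s-C_{s-1})h_s,
\]
where $C_s=c_1+\dots+c_s$ in the first case and $C_s=b_1\cdots b_s-1$ in the second. By \eqref{pq} the last sum equals, respectively,
\begin{align*}
\sum_{s=1}^r(a_s-1)a_{s+1}\cdots a_r&=a_1\cdots a_r-1,\\
\sum_{s=1}^rb_1\cdots b_{s-1}(b_s-a_s)a_{s+1}\cdots a_r&=b_1\cdots b_r-a_1\cdots a_r.
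\end{align*}
This proves \eqref{Z}. Consequently $u=1-Z_t$ and $w=1+TZ-Z$, which gives $E(X)=0$.

Next, if $F-F'\in\cR_d$, then the terms with $r\ge2$ in $X[F]-X[F']$ have degree greater than $d$, so
\begin{equation}\label{tri}
X[F]-X[F']\equiv F-F'\pmod{\cR_{d+1}}.
\end{equation}
Hence the map is injective. Surjectivity follows by induction on the degree. Let $X$ be a multiphase solution, and suppose that $\cL F^{(d)}=0$ and $X-X[F^{(d)}]\in\cR_d$. For $d=1$ this holds with $F^{(1)}=0$. Let $\Delta$ be the part of $X-X[F^{(d)}]$ of degree exactly $d$. By \eqref{lin}, $\cL\Delta=0$. By \eqref{tri}, $F^{(d+1)}=F^{(d)}+\Delta$ satisfies $X-X[F^{(d+1)}]\in\cR_{d+1}$. The limit $F$ of the $F^{(d)}$ then has $X=X[F]$, and Theorem~\ref{T1} is proved.

\section{Quasigrammian solutions obtained by summing the series}
Call a wave \emph{characteristic} if it is a function of only one of $n-k$, $k$, $t$, that is, if two of the equalities $a=1$, $b=1$, $c=0$ hold. Such waves lie on $\Sigma$. The other points of $\Sigma$ will be called \emph{soliton waves}. At a soliton wave, $D=0$ forces $a\ne1$, $b\ne1$, $c\ne0$ and $a\ne b$. By \eqref{pq} the soliton waves are exactly the quotients
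\begin{equation}\label{phi}
\phi(p)/\phi(q),\qquad \phi(\lambda)=\lambda^{n-k}(1-\lambda)^ke^{\lambda t},
\end{equation}
with $p\ne q$ and $p,q\notin\{0,1\}$, and $(p,q)$ are coordinates on this part of $\Sigma$. The function $\phi(\lambda)$ solves the Lax pair of \cite{LN} for the vacuum $X=1$, namely
\begin{equation}\label{LP}
\phi_t=S\phi,\qquad T\phi=\phi-S\phi,
\end{equation}
and $1/\phi(\lambda)$ solves the adjoint pair. For a row $\Theta$ of eigenfunctions and a column $\Psi$ of adjoint eigenfunctions (written $P^\dagger$ in \cite{LN}), a potential is a matrix $\Omega$ with
\begin{equation}\label{pot}
\Omega_t=-\Psi\,S\Theta,\qquad (S^{-1}T-1)\Omega=(T\Psi)\Theta,\qquad (S-1)\Omega=-(S\Psi)(S\Theta).
\end{equation}
To accommodate these objects, we work from now on in the ring of finite sums of products of a plane wave with an element of $\cR$.

\begin{theorem}\label{T2}
Suppose that no monomial is characteristic. Then every multiphase solution is a quasigrammian of some finite order $M$,
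\begin{equation}\label{QG}
X=-\begin{vmatrix}\Omega&\Psi\\ \Theta&\fbox{$-1$}\end{vmatrix},
\end{equation}
where $\Theta$ and $\Psi$ consist of $M$ exponential-polynomial eigenfunctions and adjoint eigenfunctions of the vacuum, and $\Omega$ satisfies \eqref{pot}.

When $\cA$ is a complex matrix algebra, all multiphase solutions are rational in $n,k,t,x_1,\dots,x_N$ if and only if no monomial is characteristic.
\end{theorem}

The hypothesis holds, for instance, if all the phases decay as $t\to-\infty$ and all decay along some one direction in the lattice.

The proof rests on the following theorem of Laurent \cite[Th\'eor\`eme 1]{La}; see also \cite[Theorem~1.2]{Gu}. \emph{Let $P_1,\dots,P_s$ be complex polynomials in $N$ variables, let $g_1,\dots,g_s:\Z^N\to\C^*$ be homomorphisms, and let $H$ be the subgroup on which $g_1=\dots=g_s$. There is a constant $C$ such that every solution $\alpha\in\Z^N$ of $\sum_iP_i(\alpha)g_i(\alpha)=0$ for which no nonempty proper subsum vanishes lies within distance $C\log(2+\|\alpha\|)$ of $H$.}

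\begin{proposition}\label{P1}
If no monomial is a function of $t$ alone, then $\Gamma$ contains only finitely many soliton waves.
\end{proposition}

For the wave $x^\alpha$, the coordinates $a$ and $b$ are homomorphisms of $\alpha\in\Z^N$, and $c$ is a linear form in $\alpha$. The dispersion relation
\begin{equation}\label{dio}
ab+(c-1)a-(c+1)b+1=0
\end{equation}
is therefore an equation of Laurent's type. Suppose that $x^\alpha$ is a soliton wave. Split \eqref{dio} into minimal vanishing subsums and consider the one containing $ab$, which has at least two terms. If it were $ab+(c-1)a$, we would have $b=1-c$ and $(1+c)b=1$, whence $c=0$. If it were $ab-(c+1)b$, we would have $a=1+c$ and $(1-c)a=1$, and again $c=0$. As $c\ne0$, two cases remain.
\begin{enumerate}
\item[(i)] The subsum has three or four terms. Equality of any three of $ab,a,b,1$ means $a=b=1$, so its group is $H_0=\{\alpha:a=b=1\}$.
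\item[(ii)] The subsum is $ab+1$. Then also $(c-1)a-(c+1)b=0$, and this subsum is minimal because $c-1$ and $c+1$ cannot both vanish. The two groups are $H_1=\{\alpha:ab=1\}$ and $H_2=\{\alpha:a=b\}$.
\end{enumerate}
Suppose that there are infinitely many such $\alpha\in\N^N$. Pass to a sequence along which the splitting is fixed, $|\alpha|\to\infty$ and $\alpha/|\alpha|$ converges. The limit is a nonzero vector with nonnegative entries. By Laurent's theorem it lies in the real span of $H_0$ in case (i), and in the real spans of both $H_1$ and $H_2$ in case (ii). These subspaces are defined over $\mathbb Q$, so they cut out of the nonnegative orthant a nonzero rational polyhedral cone. This cone contains a nonzero rational point, and a suitable multiple $\beta\in\N^N$ of that point lies in $H_0$ or in $H_1\cap H_2$. In either case the monomial $x^{2\beta}$ has $a=b=1$. This contradiction proves the proposition.

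We now prove Theorem~\ref{T2}. If no monomial is characteristic, then $\Gamma\cap\Sigma$ is a finite set of soliton waves. At each of them take the increments of $p$ and $q$ as the local coordinates $y$ and $z$. By Theorem~\ref{T1}, any multiphase solution is $X[F]$ for a \emph{finite} sum \eqref{F}, and we may assume that $F\ne0$.

Let $\phi_{p,i}$ be the $i$th Taylor coefficient of $\phi(\lambda)$ at $\lambda=p$, and $\psi_{q,j}$ the $j$th Taylor coefficient of $1/\phi(\mu)$ at $\mu=q$. Then $\eta_\nu=\phi_{p,i}\psi_{q,j}$. Choose $m$ larger than all indices $i,j$ occurring in $F$. Form the row $\Phi=(\phi_{p,i})$ and the column $\Psi=(\psi_{q,j})$, where $p$ and $q$ run over the values occurring in $F$ and $0\le i,j<m$. Let $M$ be the length of $\Psi$. Then $F=\Phi A\Psi$ for a constant rectangular matrix $A$ over $\cA$, whose entry in position $((p,i),(q,j))$ vanishes unless $\phi(p)/\phi(q)\in\Gamma$.

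Put
\[
W(\mu,\lambda)=\frac{\lambda}{\mu-\lambda}\,\frac{\phi(\lambda)}{\phi(\mu)}.
\]
From \eqref{phi},
\begin{equation}\label{W}
W_t=-\lambda\frac{\phi(\lambda)}{\phi(\mu)},\qquad
(S^{-1}T-1)W=\frac1{1-\mu}\frac{\phi(\lambda)}{\phi(\mu)},\qquad
(S-1)W=-\frac\lambda\mu\frac{\phi(\lambda)}{\phi(\mu)}.
\end{equation}
Let $\omega$ be the matrix whose entry in position $((q,j),(p,i))$ is the coefficient of $z^jy^i$ in $W(q+z,p+y)$, the rational factor being expanded in $\C((z))((y))$. This entry is a polynomial times $\phi(p)/\phi(q)$, even when $p=q$. By \eqref{W}, the relations \eqref{pot} hold for
\[
\Theta=\Phi A,\qquad \Omega=I+\omega A.
\]
Let $\Lambda$ be the diagonal matrix with entry $\phi(q)$ in position $(q,j)$. The entries of $\Lambda\omega A\Lambda^{-1}$ and $\Theta\Lambda^{-1}$ are finite sums lying in $\cR_1$, and those of $\Lambda\Psi$ are polynomials. In particular $\Omega$ and all its principal submatrices are inverted by geometric series.

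Now observe that
\[
K_r\,\eta(\xi_1)\cdots\eta(\xi_r)=\phi(p_1)\Bigl(\prod_{s=1}^{r-1}\bigl(-W(q_s,p_{s+1})\bigr)\Bigr)\frac1{\phi(q_r)}.
\]
The factors on the right involve the disjoint sets of variables $\{y_1\}$, $\{z_1,y_2\}$, \dots, $\{z_r\}$. The $r$th term of \eqref{XF} is therefore $\Phi A(-\omega A)^{r-1}\Psi$. Summing over $r$ gives
\begin{equation}\label{sum}
X=1+\Theta\Omega^{-1}\Psi=1+(\Theta\Lambda^{-1})(\Lambda\Omega\Lambda^{-1})^{-1}(\Lambda\Psi).
\end{equation}
This is \eqref{QG}, the $M$-fold binary Darboux transform of the vacuum in \cite{LN}. For matrices, Cramer's rule applied to the last expression shows that $X$ is rational, with a scalar denominator in $1+\cR_1$.

Conversely, let $\gamma\in\Gamma$ be characteristic. By \eqref{E}, any invertible function of only one of $n-k$, $k$, $t$ is a solution, so $\exp\gamma$ is a multiphase solution. Suppose that $Q\exp\gamma=P$ for finite scalar sums $P$ and $Q\ne0$. Keep only the waves in a coset of $\gamma^{\Z}$ that occurs in $Q$. This expresses $e^z$ as a rational function of $z$ over $\C(n,k,t)$, which is impossible. The proof of Theorem~\ref{T2} is finished.

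\medskip
The theorem applies to actual functions as well as to formal series.

\begin{corollary}
Suppose that no monomial is characteristic and that all $|x_i|<1$ at some point $\zeta\in\Z^2\times\mathbb R$. Let $Y$ be a matrix function, holomorphic near $0\in\C^N$, with $Y(0)=1$. If $X=Y(x_1,\dots,x_N)$ satisfies \eqref{NC} wherever the phases are sufficiently small, then $X$ has the form \eqref{QG} and is a rational function of the phases.
\end{corollary}

Here $E(X)=\sum E_\gamma\gamma$ is a convergent power series in the phases, and we must check that its coefficients vanish. If they do not, choose $\gamma_0$ with $E_{\gamma_0}\ne0$ and $|\gamma_0(\zeta)|$ maximal. Only finitely many other monomials have the same modulus at $\zeta$. Apply a polynomial in $S,T,\partial_t$ that annihilates these and fixes $\gamma_0$, divide by $\gamma_0$, and evaluate at $s\zeta$. Letting the integer $s$ tend to infinity gives $E_{\gamma_0}=0$, a contradiction. So Theorem~\ref{T2} applies, and $QX=P$ with $P,Q$ polynomial in $n,k,t,x_1,\dots,x_N$ and $Q\in1+\cR_1$ scalar. Since $X$ has constant coefficients, the terms of degree zero in $n,k,t$ express it rationally in the phases.

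\begin{corollary}
Let $\tau$ be a nonzero finite complex linear combination of plane waves that satisfies \eqref{BST}. Suppose that the ratios of these waves generate a torsion-free group with no characteristic element other than $1$. Then $\tau$ gives the same solution of \eqref{ST} as a Gram determinant $\det\Omega$.
\end{corollary}

To see this, order the group and divide $\tau$ by its least term. This changes neither \eqref{BST} nor $v_n^k$. With the remaining waves as phases, Theorem~\ref{T2} applies to $X=\tau_{n-1}^k/\tau_n^k$. By \eqref{pot} we have $S^{-1}\Omega=\Omega+\Psi\Theta$, so \eqref{sum} reads $X=\det(S^{-1}\Omega)/\det\Omega$. Finally, $v_n^k=X/TX$.

Two examples show what the resonances can do. First, the number of solitons may exceed the number of phases. The wave $x=(-3,-5,-12)$ and its cube $(-27,-125,-36)$ both lie on $\Sigma$, so a series in this single phase can carry two solitons with independent amplitudes.

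Second, the hypothesis of Proposition~\ref{P1} is needed. Let $\sigma=(3+\sqrt5)/2$, $x_1=\sigma^{n+k}$ and $x_2=e^{\sqrt5\,t}$, and let $f_j$ be the Fibonacci numbers. For every $j\ge1$,
\[
\gamma_j=x_1^jx_2^{f_{2j}}=(\sigma^j,\sigma^{2j},\sigma^j-\sigma^{-j})
\]
is a soliton wave, with $p=1+\sigma^j$ and $q=1+\sigma^{-j}$. At these points each factor of $K_r$ lies between $0$ and $(\sigma+1)/(\sigma-1)=\sqrt5$. Hence, for any bounded sequence of matrices $A_j$, the series $X[\sum_jA_j\gamma_j]$ converges for small $x_1,x_2$. It is a holomorphic two-phase solution with infinitely many independent soliton amplitudes.

\section{Quasicasoratian solutions obtained by factorizing the potential}
The equivalence of Grammian and Wronskian forms is known for commutative KP solitons \cite{BPPP,CLM}, and for $2\times2$ anti-self-dual Yang--Mills fields with distinct spectral parameters \cite{Li}. We need a version over $\cA$ that allows repeated and coinciding parameters.

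\begin{theorem}\label{T3}
If no monomial is characteristic, then every multiphase solution is also a quasicasoratian,
\begin{equation}\label{QC}
X_n^k=(-1)^M\begin{vmatrix}\theta_n^k&\fbox{$0$}\\ \theta_{n+1}^k&0\\ \vdots&\vdots\\ \theta_{n+M}^k&1\end{vmatrix}\kappa,
\end{equation}
where $\theta$ is a row of $M$ exponential-polynomial solutions of \eqref{LP} and $\kappa\in\C^*$.
\end{theorem}

The right-hand side is the quasicasoratian of \cite{LN} for the constant seed $\kappa$. We keep the notation of the proof of Theorem~\ref{T2} and define
\[
\Pi(\lambda)=\prod_q(\lambda-q)^m=\sum_{r=0}^M\Pi_r\lambda^r,\qquad
\frac{\Pi(\lambda)-\Pi(\mu)}{\lambda-\mu}=\sum_{r=1}^M\lambda^{r-1}\pi_r(\mu).
\]
Each $\pi_r$ is monic of degree $M-r$. Let $B$ be the square matrix with columns $\pi_r(S^{-1})\Psi$, so that its last column is $\Psi$. For a row $\chi$, let $\cC(\chi)$ be the matrix with rows $S\chi,\dots,S^M\chi$.

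When $\chi=\phi(\lambda)$, the entry of $-B\cC(\chi)$ in position $(q,j)$ is the $j$th Taylor coefficient at $\mu=q$ of
\[
\bigl(\Pi(\lambda)-\Pi(\mu)\bigr)W(\mu,\lambda).
\]
Since $\Pi(\mu)$ vanishes at $q$ to order $m>j$, it follows from \eqref{W} that $-B\cC(\chi)$ satisfies \eqref{pot} with $\Pi(S)\chi$ in place of $\Theta$. By differentiation in $\lambda$, the same is true for any row $\chi$ of linear combinations of Taylor coefficients of $\phi$.

Because $(S-p)\phi_{p,i}=\phi_{p,i-1}$, there is such a row with $\Pi(S)\chi=\Phi$. Also, the row $\chi_0=(\phi_{q,j})$, indexed like $\Psi$, has $\Pi(S)\chi_0=0$. Hence
\[
J=\omega+B\cC(\chi),\qquad J_0=-B\cC(\chi_0)
\]
are constant complex matrices. As functions of $n$, the entries of $\chi_0$ and of $\Psi$ are fundamental systems for the difference operators $\Pi(S)$ and $\Pi(S^{-1})$, and $\Pi_0\ne0$. So their Casorati matrices are nonsingular. The matrix $B$ differs from the Casorati matrix of $\Psi$ by invertible column operations. Thus $J_0$ is invertible, and $B^{-1}=-\cC(\chi_0)J_0^{-1}$.

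Now set $\theta=\chi A+\chi_0J_0^{-1}(I+JA)$. Then
\[
-B\cC(\theta)=(\omega-J)A+I+JA=\Omega,\qquad
\Theta=\Pi(S)\theta=\Pi_0\theta+(\Pi_1,\dots,\Pi_M)\,\cC(\theta).
\]
The first identity shows that $\cC(\theta)$ is invertible and that $\Omega^{-1}\Psi=-\cC(\theta)^{-1}\mathbf e$, where $\mathbf e=(0,\dots,0,1)^{\mathsf T}$. Substituting the second identity into \eqref{sum} and using $\Pi_M=1$, we obtain
\[
X=-\Pi_0\,\theta\,\cC(\theta)^{-1}\mathbf e.
\]
This is \eqref{QC} with $\kappa=(-1)^M\Pi_0$.

\section{Conclusions}
We have found all multiphase solutions of the noncommutative semi-discrete Toda equation over an arbitrary complex algebra. When no monomial in the phases is characteristic, either of the two quasideterminant families of \cite{LN} already contains all of them. Otherwise there are further, transcendental solutions, and these too are given by \eqref{XF}.

Laurent's theorem is not effective, so in general the proof gives no bound on the degree at which the last resonance occurs. The results concern expansions about the vacuum. They do not cover rational lumps or quasi-periodic solutions, and they do not decide which of the solutions are regular on the whole lattice.

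\end{document}
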